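\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cp}{\mathbf{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\htop}{h_{top}}
\newcommand{\fp}{p_{fix}}

\title{Real quadratic surface automorphisms of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the real rational surface automorphisms that come from non-degenerate quadratic birational maps fixing a cuspidal cubic. We determine exactly which of them have the same entropy on the real locus as on the complex surface, solving a problem of Diller and Kim. Most of the maximal entropy examples are found by constructing a flat bundle of real lines that the automorphism dilates. The remaining maps are treated by means of their non-real fixed points.
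\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a blowup of $\cp^2$ at real points and $f:X\to X$ an automorphism defined over $\R$. It restricts to a diffeomorphism $f_\R$ of the real locus $X(\R)$, and the theorems of Yomdin \cite{Y} and Gromov \cite{G} give
$$
\log\rho((f_\R)_*)\le \htop(f_\R)\le \htop(f)=\log\rho(f_*).
$$
Here $\rho$ is the spectral radius, taken on $H_1(X(\R);\R)$ and on $H_2(X;\R)$. One says that $f_\R$ has \emph{maximal entropy} if the middle inequality is an equality.

The question of when this happens has been studied mainly for the following family, constructed in \cite{M,Di}. Let $\check f$ be a real quadratic birational map with three distinct indeterminate points $p_i^+$. It contracts the line $E_i^+$ opposite to $p_i^+$ to a point $p_i^-$. Assume that $\check f$ fixes a cuspidal cubic $C$, that the $p_i^\pm$ are smooth points of $C$, and that $\check f$ acts on the smooth part of $C$ as multiplication by a number $\delta>1$, the \emph{determinant}. Assume also that
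$$
\check f^{\,n_i-1}(p_i^-)=p^+_{\sigma(i)},\qquad i=1,2,3,
$$
for a permutation $\sigma$, and that the points $\check f^j(p_i^-)$, $0\le j<n_i$, are all distinct. Blowing up these points turns $\check f$ into an automorphism $f$ with entropy $\log\delta$. We call $f$ a \emph{basic automorphism} with \emph{orbit data} $(n_1,n_2,n_3,\sigma)$.

Bedford and Kim \cite{BK} proved that the data $(1,1,n,(123))$ give maximal entropy. Diller and Kim \cite{DK} computed $(f_\R)_*$ and in this way added $(2,n,n,(123))$ and five further one-parameter families. They showed that $(3,3,n,(123))$ does not give maximal entropy for large $n$, and asked which other basic automorphisms do \cite[Problem 1]{DK}. Using the fundamental group and fixed points, Kim and Klassen \cite{KK} settled nine more cases with $\sigma$ cyclic, five of them maximal and four not. Kim and Park \cite{KP} proved that the real entropy is positive for all data $(1,m,n,(123))$. Their computer experiments, for cyclic $\sigma$, suggest that growth in the fundamental group is maximal for these data and for $(2,n,n)$, and for no others. Our main result decides every case.

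\begin{thma}
Let $f$ be a basic automorphism. Then $f_\R$ has maximal entropy if and only if, after renumbering, its orbit data satisfy one of the following conditions.
\begin{enumerate}
\item $n_1=1$.
\item $\sigma(1)=1$ and $n_1\le 3$.
\item $\sigma=(12)$ and $n_1+n_2\le 6$.
\item The data are $(2,n,n,(123))$ or $(2,n+1,n,(12))$ for some $n$.
\end{enumerate}
\end{thma}

For cyclic $\sigma$ this is the list suggested in \cite{KP}. For the other permutations it contains further two-parameter families, for instance $(2,m,n,\id)$ and $(3,m,n,\id)$. These are realized whenever the three lengths are distinct and their sum is at least $10$; see \cite{Di} and \cite[Table 2]{DK}.

Homology cannot prove sufficiency, since $(f_\R)_*$ has finite order for $(1,4,8,(123))$ \cite{DK}. In cases (1)--(3) we cut $X(\R)$ along $C$, as in \cite{K,KP}, and remove an invariant curve or a fixed point where necessary. We then write down a homomorphism from the fundamental group to the isometry group of $\R$ that $f_\R$ rescales by exactly $\delta$. This is a form of the familiar entropy bound by homology with twisted coefficients; compare \cite{BB}.

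For necessity we show that every map not covered by (1)--(3) has two non-real fixed points, and we determine their type. If they are saddles then the entropy is not maximal, by the criterion used in \cite{DK,KK}. However, they are repelling for two families with two parameters each. For these we use the following result, in which $f$ need not be quadratic.

\begin{thmb}
Let $X$ be the blowup of $\cp^2$ at distinct real smooth points of $C$, and let $f$ be a real automorphism of $X$ that fixes $C$ with determinant $\delta>1$. Suppose that $f$ has a repelling fixed point outside $X(\R)$. Then $f_\R$ has maximal entropy if and only if $\delta$ is an eigenvalue of $(f_\R)_*$ on $H_1(X(\R);\R)$.
\end{thmb}

The proof uses the fact that the real locus cuts each stable manifold into two half planes, a point of view taken from the work of Bedford and Smillie on H\'enon maps \cite{BS}.

Sections \ref{sec:currents} and \ref{sec:param} contain background and notation. Section \ref{sec:max} treats cases (1)--(3), and Section \ref{sec:fixed} locates the fixed points. In Section \ref{sec:rep} we prove Theorem B and finish the proof of Theorem A. Section \ref{sec:end} lists some questions that remain open.

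\section{Entropy and invariant currents}\label{sec:currents}

In this section $f$ is as in the first sentence of Theorem B. The number $\delta$ is an eigenvalue of $f_*$ \cite{M}. It is Galois conjugate to $\delta^{-1}$, and all other eigenvalues have modulus one. The meromorphic two-form with a simple pole along $C$ is multiplied by $\delta$ under $f^*$. Hence $\det Df^k=\delta^k$ at each fixed point of $f^k$ outside $C$. The only periodic points on $C$ are the cusp, with multipliers $\delta^{-2},\delta^{-3}$, and a real fixed point $\fp$, with multiplier $\delta$ along $C$.

We use the following results from \cite{C1,C2,Du}, which extend those of \cite{BLS}.

\begin{itemize}
\item[(F1)] There are positive closed $(1,1)$-currents $T^\pm$ with continuous potentials and $f^*T^\pm=\delta^{\pm1}T^\pm$. The measure $\mu=T^+\wedge T^-$ is the unique measure of maximal entropy.
\item[(F2)] The class of $T^++T^-$ is nef and big. The curves orthogonal to it are the periodic curves, and they are finite in number.
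\item[(F3)] If a saddle point $p$ lies on no periodic curve, then the Ahlfors currents of $W^s(p)$ are multiples of $T^+$. In particular the closure of $W^s(p)$ contains the support of $T^+$.
\item[(F4)] The map $f^k$ has at least $(1-o(1))\delta^k$ saddle fixed points \cite[Theorem 2]{Du}.
\item[(F5)] If $f_\R$ has maximal entropy, then $\mu$ is supported on $X(\R)$ and every saddle point outside the periodic curves is real \cite[Corollary 8.3]{C2}.
\end{itemize}

\begin{lem}\label{lem:curves}
Every irreducible periodic curve $V\neq C$ is smooth, rational and real. A non-real periodic point on a periodic curve has a multiplier of modulus one.
\end{lem}

\begin{proof}
We have $V^2<0$ by the Hodge index theorem, and $-K_X\cdot V=C\cdot V\ge0$. So $V$ is smooth and rational. Conjugation fixes every divisor class, so $\bar V=V$. If $q\in V$ is periodic and not real, then some iterate of $f$ fixes $V$, $q$ and $\bar q$. Its multipliers along $V$ at $q$ and $\bar q$ are both reciprocal and conjugate.
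\end{proof}

\begin{lem}\label{lem:psi}
Suppose $q$ lies on no periodic curve. There is a function $\psi_q$ on $X$, bounded above, with $T^++T^-+dd^c\psi_q\ge0$. It tends to $-\infty$ at $q$, and it is finite and continuous away from $q$ and the periodic curves.
\end{lem}

\begin{proof}
The periodic curves have a negative definite intersection matrix. So they support an effective $\R$-divisor $N$ that meets each of them negatively. By the Nakai--Moishezon criterion, the class of $T^++T^--[N]$ contains a K\"ahler form $\omega_0$ if $N$ is small. Write $T^++T^-+dd^c\psi=\omega_0+[N]$, and add to $\psi$ a small multiple of a cut-off logarithmic pole at $q$.
\end{proof}

\section{Parameters of basic automorphisms}\label{sec:param}

Let $f$ be a basic automorphism, and put $t=1/\delta$ throughout. We identify smooth points of $C$ with values of a parameter $x$ on which $f$ acts by $x\mapsto\delta x$. By \cite[Theorem 2.3]{DK}, whose parameter is $-x$, we can scale $x$ so that the points $x_i=p_i^-$ and $P_i=p_i^+$ satisfy
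\begin{equation}\label{eq:x}
\delta^{n_i}x_i=1+x_{\sigma(i)},\qquad P_i=t(1+x_i).
\end{equation}
In particular $x_i>0$. Let $\{i,j,k\}=\{1,2,3\}$. The line $E_i^+$ meets $C$ at $P_j$, $P_k$ and $Q_i:=tx_i$, and the points $x_j,x_k,\delta P_i$ are collinear too. Three points of $C$ are collinear exactly when their sum is a certain constant $h$. Applying this to these two lines gives
\begin{equation}\label{eq:h}
h=\frac1{\delta-1}=1+x_1+x_2+x_3 .
\end{equation}
Thus $1<\delta<2$. We call $\{x_i,\delta x_i,\dots,P_{\sigma(i)}\}$ the $i$th \emph{chain}, and $P_{\sigma(i)}$ its \emph{terminal point}. The chains are disjoint, so $Q_i$ is never a non-terminal point of a chain. If $H$ is the class of a line and $E(p)$ is the exceptional curve over $p$, then $f_*$ acts by
$$
E_i^+\mapsto E(x_i),\quad E(p)\mapsto E(\delta p)\ \ (p\text{ not terminal}),\quad E(P_i)\mapsto H-E(x_j)-E(x_k).
$$

For the rest of this section suppose that $n_1=2$ and $\sigma(1)=2$. Put
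$$
z_0=\frac1{\delta^3-1},\qquad Z=\frac{x_1}{z_0},\qquad Z_-=\frac{\delta+\delta^2}{1+\delta^2},\qquad Z_+=\frac{1+\delta^4}{1+\delta^3},
$$
so that $1<Z_-<Z_+<\delta$. Since $x_2=\delta^2x_1-1$ and $x_3=h-(1+\delta^2)x_1$, we have
\begin{equation}\label{eq:Z}
Z<\delta\iff x_2<z_0,\qquad Z>Z_-\iff x_3<z_0,\qquad Z<Z_+\iff\delta^4x_2<1+x_1,
\end{equation}
and likewise for equalities. Moreover $\delta(1+x_3)>1+x_1$ is equivalent to $Z<(1+\delta^2+\delta^4)/(1+\delta+\delta^3)$, and this bound exceeds $Z_+$. Therefore
\begin{equation}\label{eq:Z2}
Z\le Z_+\ \Longrightarrow\ \delta(1+x_3)>1+x_1 .
\end{equation}
The next lemma uses only \eqref{eq:x} and \eqref{eq:h}, and not disjointness of the chains.

\begin{lem}\label{lem:Z}
\begin{enumerate}
\item[(a)] Let $\sigma=(123)$ and $n_2,n_3\ge3$. Then $1<Z<\delta$. If $n_2,n_3\ge4$ then $Z_-<Z<Z_+$, and otherwise $Z\notin[Z_-,Z_+]$.
\item[(b)] Let $\sigma=(12)$, $n_2\ge5$ and $n_3\ge3$. Then $Z_-\le Z<Z_+$, with equality only if $n_3=3$.
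\item[(c)] If $Z_-\le Z\le Z_+$, then $P_2$ and $P_3$ lie in $(tP_1,P_1)$ and the chains are disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $Z\le1$, then $\delta^3x_3\le1+x_1\le\delta^3z_0$, so $Z\ge Z_-$, which is absurd. If $Z\ge\delta$, then $1+x_3\ge\delta^3x_2\ge1+z_0$, so $Z\le Z_-$, which is also absurd.

If $n_3=3$, then $\delta^3x_3=1+x_1>\delta^3z_0$, so $Z<Z_-$. If $n_2=3$, then $\delta^4x_2=\delta(1+x_3)$, and \eqref{eq:Z} and \eqref{eq:Z2} exclude $Z\le Z_+$. If $n_2,n_3\ge4$, then $\delta^4x_3\le1+x_1<\delta^4z_0$. Hence $x_3<z_0<x_1$ and $\delta^4x_2\le1+x_3<1+x_1$.

(b) Here $x_3=1/(\delta^{n_3}-1)$ and $\delta^4x_2<\delta^{n_2}x_2=1+x_1$.

(c) We have $x_2,x_3\le z_0<x_1$, so $P_2,P_3<P_1$. The inequality $P_2>tP_1$ follows from $Z>1$, and $P_3>tP_1$ from \eqref{eq:Z2}. Chains 2 and 3 end at $P_1$ and $P_3$ in some order, so $x_2\ne x_3$ and hence $P_2\neq P_3$. No ratio of two terminal points is therefore a power of $\delta$.
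\end{proof}

\begin{prop}\label{prop:switch}
Suppose $f$ has data $(2,n,m,(123))$ with $n,m\ge4$, or data $(2,n,m,(12))$ with $n\ge3$, $m\ge4$. Then for another real blowdown $X\to\cp^2$, the map $f$ is basic with data $(2,m,n,(123))$ or $(2,m+1,n-1,(12))$, respectively.
\end{prop}

\begin{proof}
The points $P_1,P_2,x_1$ are not collinear, since $Q_3\ne x_1$. Consider the Cremona transformation based at them. It replaces $H$ and the three exceptional classes by $H'=2H-E(P_1)-E(P_2)-E(x_1)$ and
$$
\ell_0=H-E(P_1)-E(P_2),\quad \ell_1=H-E(P_1)-E(x_1),\quad \ell_2=H-E(P_2)-E(x_1).
$$
Under $f_*$ we have $H'\mapsto2H'-\ell_0-\ell_1-E(x_2)$ and
\begin{gather*}
\ell_1\mapsto\ell_2\mapsto H'-\ell_1-E(x_2),\qquad \ell_0\mapsto E(x_3),\\
E(tP_1)\mapsto H'-\ell_0-\ell_1,\qquad E(P_3)\mapsto H'-\ell_0-E(x_2).
\end{gather*}
This is the action for the new data, with chains starting at $\ell_1$, $\ell_0$ and $E(x_2)$. Restrict the new exceptional classes to $C$. Up to a positive factor, the resulting points $x_i'$ solve \eqref{eq:x} and \eqref{eq:h} for the new data. If the new chains are disjoint, then the three lines contain no further blown up point and can be contracted, which proves the proposition.

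Disjointness follows from Lemma \ref{lem:Z}, except for the new data $(2,m+1,2,(12))$. In that case the second and third new chains consist of old points and $Q_3$, so they are disjoint. Suppose $x_1'=\delta^jx_i'$ with $i\in\{2,3\}$. The conjugation $\delta\mapsto\delta^{-1}$ sends $x_i'$ to $-\delta^{n_i'}x_i'$, so $n_i'=2j+2$. If $i=3$, then $x_1'=x_3'=1/(\delta^2-1)$, which forces $x_2'=x_3'$, a contradiction. If $i=2$, then $\delta^j=(1+\delta^{2j+2})/(1+\delta^2)$, which forces $j=0$ and $m=1$.
\end{proof}

\section{Real maps with maximal entropy}\label{sec:max}

In this section we prove the following.

\begin{thm}\label{thm:max}
If the orbit data satisfy (1), (2) or (3), then $f_\R$ has maximal entropy.
\end{thm}

The data $(1,1,n,(123))$ are covered by \cite{BK} and \cite[Theorem A]{DK}, and we exclude them. If $\sigma=(12)$ then $n_1\neq n_2$, because $x_1\ne x_2$. So data that satisfy (3) but neither (1) nor (2) are $(2,3,m,(12))$ or $(2,4,m,(12))$ with $m\ge4$. Proposition \ref{prop:switch} converts these to case (2). We may therefore assume one of the following.
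\begin{itemize}
\item[(I)] $n_1=1$ and $\sigma(1)=2$. (By \eqref{eq:h}, $n_1=1$ is incompatible with $\sigma(1)=1$.)
\item[(II)] All $n_i\ge2$, $\sigma(1)=1$, and $n_1\in\{2,3\}$ is the least length of an index fixed by $\sigma$.
\end{itemize}
Put $d=2$ in case (II) with $n_1=3$, and $d=1$ otherwise.

\subsection{A model in $\cp^1\times\cp^1$}
Rescale $x$ so that $h-x_1$ becomes $1$, and put
$$
\varphi(x)=(x-\tfrac12)^2,\qquad o=\frac1{1+\delta}.
$$
The pencil of lines through $x_1$ has a coordinate $\xi_0$ that restricts to $\varphi(x)$ on $C$. Then $\xi_1=\xi_0\circ f$ is a coordinate on the pencil through $P_1$. The birational morphism $(\xi_0,\xi_1):X\to\cp^1\times\cp^1$ sends $C$ to the parabola $(\varphi(x),\varphi(\delta x))$, with its cusp at $(\infty,\infty)$. The map $f$ sends horizontal lines to vertical lines.

\begin{lem}\label{lem:model}
This morphism blows up two disjoint chains on $C$, with initial points $u_1>u_2>0$ and terminal points $p_i=t(1-u_i)$. The horizontal line through $p_i$ is mapped by $f$ onto the exceptional curve over $u_i$. In case (II) the morphism also contracts an invariant curve $L$. If $d=1$, then $L$ comes from blowing up $\fp$. If $d=2$, it is the first exceptional curve of a twofold blowup along $C$ at $o$. Moreover
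\begin{equation}\label{eq:S}
S:=u_1+u_2=1+t-\delta+(d-1)\frac{\delta-1}{\delta+1}<1 .
\end{equation}
Call the model \emph{parallel} if the chain from $u_i$ ends at $p_i$, and \emph{crossed} otherwise. Then $u_1\ne\frac12$, and $u_1<o$ unless the model is crossed with $d=1$.
\end{lem}

\begin{proof}
In case (I) the morphism contracts the line $P_1P_2=E_3^+$ to the point $Q_3$. So $Q_3$ is added to chain 3, and $P_1$ is removed from its chain. The horizontal lines through $P_3$ and $tP_1$ are mapped to the exceptional curves over $x_2$ and $Q_3$. The model is parallel if $\sigma$ is cyclic, and crossed otherwise. Before rescaling we have $x_2=\delta x_1-1$ and $x_3=h-(1+\delta)x_1$, whence $S=(x_2+Q_3)/(h-x_1)=1+t-\delta$.

In case (II) we have $x_1=1/(\delta^{n_1}-1)$. The line $L$ through $x_1$ and $P_1$ is invariant. Its third point on $C$ is $\fp$ if $n_1=2$. If $n_1=3$ it is the blown up point $\delta x_1$, which rescales to $o$. Chains 2 and 3 survive, and the horizontal lines through their terminal points are $E_2^+$ and $E_3^+$. The model is crossed if $\sigma=\id$, and parallel otherwise. Here $S=1-1/(h-x_1)$, which gives \eqref{eq:S}.

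In both cases a horizontal line meets $C$ in two points with sum $t$, so $p_i=t-tu_i$. Let $l_i$ be the length of the chain from $u_i$. In a parallel model $l_i\ge2$, so $u_i=1/(1+\delta^{l_i})<o$. In a crossed model $u_1=(\delta^{l_2}-1)/(\delta^{l_1+l_2}-1)$ is Galois conjugate to $\delta^{l_1}u_1$, so $u_1\ne\frac12$. If the model is crossed and $d=2$, then $n_2,n_3\ge4$. Hence $x_2,x_3<\delta x_1$, that is, $u_1<o$.
\end{proof}

Until the end of \S\ref{ss:lift} we assume $u_1<\frac12$. Put $q_i=tu_i$, so that $q_2<q_1<p_1<p_2$. The horizontal line $\ell_y=\{\xi_1=\varphi(y)\}$ meets $C$ at $ty$ and $t(1-y)$. It is mapped to the vertical line $\ell'_y=\{\xi_0=\varphi(y)\}$, which meets $C$ at $y$ and $1-y$. On these two lines we use the coordinates
$$
\zeta=\frac{\xi_0-\varphi(ty)}{\xi_0-\varphi(t(1-y))},\qquad \zeta'=\frac{\xi_1-\varphi(\delta y)}{\xi_1-\varphi(\delta(1-y))}.
$$
Then $f$ is given by $\zeta'=m(y)\zeta$, where
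\begin{equation}\label{eq:m}
m(y)=\frac{y-u_1}{1-y-u_1}\cdot\frac{y-u_2}{1-y-u_2}\cdot\Bigl(\frac{y-o}{1-y-o}\Bigr)^{2d-2}.
\end{equation}
Indeed, $m$ is rational and $m(y)m(1-y)=1$. It has simple zeros at the $u_i$ by Lemma \ref{lem:model}. If $d=2$ it has a double zero at $o$, because $\ell_o$ maps onto the second exceptional curve over $o$. No other horizontal line is contracted, so there are no other zeros and $m(\frac12)=1$.

The parabola divides $\R^2$ into a convex interior $\mathbf I$ and an exterior $\mathbf E$. For $y<\frac12$, it cuts the circle $\ell_y(\R)$ into an interior arc $I_y$ and an exterior arc $E_y$. We orient both from the \emph{near end} $ty$ to the \emph{far end} $t(1-y)$. Likewise $\ell'_y(\R)$ consists of arcs $I'_y$ and $E'_y$ from $y$ to $1-y$. The arc $E_y$ crosses $\xi_0=\infty$ rightwards, and $E_y'$ crosses $\xi_1=\infty$ downwards. By \eqref{eq:m}, $f$ exchanges interior and exterior arcs exactly when $u_2<y<u_1$.

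If $d=1$ and the model is parallel, then $f$ has a fixed point $s=(\varphi(y_0),\varphi(y_0))\in\mathbf I$ with $u_1<y_0<o$. To see this, follow the second coordinate of $f(\varphi(y),\varphi(y))$. It is finite for $u_1<y<o$. It tends to $\varphi(\delta u_1)<\varphi(u_1)$ at one end of this interval, and to $\varphi(\delta^2o)>\varphi(o)$ at the other. In all other cases put $y_0=o$.

Let $\Sigma$ be $X(\R)$ with $C$ removed, and with $L$ and $s$ removed when they are defined. This invariant surface is obtained from $\mathbf I$ and $\mathbf E$ by gluing along the following disjoint arcs.
\begin{itemize}
\item The lines $\xi_0=\infty$ and $\xi_1=\infty$.
\item An exceptional arc $e_p$ for each point $p$ of the two chains. Across $e_p$, the exterior side of $C$ just before $p$ continues as the interior side just after $p$, and vice versa.
\item If $d=2$, two arcs $e_I$ and $e_E$ in the second exceptional curve over $o$. Across them the interior and exterior sides of $C$ continue past $o$. Each arc runs from $C$ to a puncture left by $L$.
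\end{itemize}

\subsection{A flat bundle}
Define isometries of $\R$ by
$$
\alpha(v)=1+t-v,\qquad\beta(v)=1+\delta-v,\qquad r(v)=\begin{cases}v&\text{if }d=1,\\2-v&\text{if }d=2.\end{cases}
$$
For $x$ less than the terminal point of chain $i$, let $w_i(x)$ be the least element of $\{u_i,\delta u_i,\delta^2u_i,\dots\}$ that exceeds $x$. For larger $x$ let $w_i(x)=\delta^{l_i}u_i$. Then $w_i(\delta x)=\delta w_i(x)$ between $q_i$ and the terminal point, and $w_i(\delta x)=w_i(x)$ elsewhere. Put
$$
b_I=w_1-w_2,\qquad b_E=w_1+w_2 .
$$

We build a flat bundle over $\Sigma$ with fiber $\R$ and isometric transition maps, starting from trivial bundles over $\mathbf I$ and $\mathbf E$.
\begin{itemize}
\item In a parallel model, cut $\mathbf I$ from its puncture to the cusp and reglue by $v\mapsto-v$.
\item Crossing $\xi_0=\infty$ rightwards has transition $r\alpha$. Crossing $\xi_1=\infty$ downwards has transition $r\beta$.
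\item Crossing $e_E$ has transition $r$, and crossing $e_I$ has trivial transition.
\end{itemize}
Along the interior side of $C$ we use the fiber coordinate of $\mathbf I$. Along the exterior side we use that of $\mathbf E$ for $x<o$, and its image under $r$ for $x>o$. These \emph{boundary coordinates} are flat across $e_I$ and $e_E$. The last transitions are given in them.
\begin{itemize}
\item Crossing $e_p$ from the exterior to the interior, the transition sends $b_E(p\mp0)$ to $b_I(p\pm0)$.
\end{itemize}
This is an isometry of slope $-1$ for $p$ in chain 1, and of slope $+1$ for $p$ in chain 2.

Transport from the near end to the far end of an arc is as follows, in boundary coordinates. Along $I_y$ and $I_y'$ it is $v\mapsto-v$ if the model is parallel and $y<y_0$, and the identity otherwise. Along $E_y$ and $E_y'$ it is
\begin{equation}\label{eq:transport}
\alpha\ \text{ and }\ \beta\quad(y<o),\qquad\qquad r\alpha\ \text{ and }\ \beta r\quad(y>o).
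\end{equation}

Let $K\subset\Sigma$ be a thin collar of $C(\R)$, on both sides.

\begin{lem}\label{lem:section}
The functions $b_I$ and $b_E$ define a flat section over $K$.
\end{lem}

\begin{proof}
By construction we need only check this at the cusp. We have $b_I(-\infty)=u_1-u_2$. The value $b_I(+\infty)$ is the same in a crossed model and opposite in a parallel one, as required.

On the exterior side, $b_E(-\infty)=S$ and $b_E(+\infty)=2-S$. Starting from $x=-\infty$, the collar crosses the lines at infinity rightwards, upwards, leftwards and downwards. After two crossings it is in the quadrant $\xi_0,\xi_1<0$, where the section has the value
\begin{equation}\label{eq:binf}
b_\infty=\beta\alpha(S)=S+\delta-t=\begin{cases}1&\text{if }d=1,\\2\delta/(1+\delta)&\text{if }d=2.\end{cases}
\end{equation}
If $d=1$, the value after four crossings is $\beta\alpha(1)=2-S$. If $d=2$, then $r\alpha$ and $r\beta$ are translations. So the value after four crossings is $S$, which is $r(S)=2-S$ in the boundary coordinate.
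\end{proof}

\subsection{Lifting the automorphism}\label{ss:lift}
By a \emph{dilation} we mean a flat bundle map covering $f_\R$ that multiplies distances in each fiber by $\delta$.

\begin{prop}\label{prop:dilation}
There is a dilation $\Phi$ over $\Sigma$.
\end{prop}

\begin{proof}
\emph{The collar.} Over $K$, let $\Phi$ be the map that preserves the section of Lemma \ref{lem:section} and has the following slope in boundary coordinates.
$$
\begin{array}{c|c|c|c|c|c}
x&(-\infty,q_2)&(q_2,q_1)&(q_1,p_1)&(p_1,p_2)&(p_2,\infty)\\ \hline
\text{crossed}&-\delta&-\delta&\delta&\delta&-\delta\\
\text{parallel}&-\delta&-\delta&\delta&-\delta&-\delta
\end{array}
$$
For $\Phi$ to be flat, the slope must change sign exactly where either the collar or its image, but not both, crosses an arc $e_p$ of chain 1. This happens at $q_1$ and at the terminal point of chain 1, in agreement with the table.

Put $c=(1+\delta)u_1$ and $c'=1+\delta-c$. The functional equation for $w_i$ gives the following formulas for $\Phi(v)$.
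\begin{itemize}
\item On $(q_2,q_1)$ it is $c-\delta v$, and on $(q_1,p_1)$ it is $\delta v$, on both sides of $C$.
\item On $(p_1,p_2)$ in a parallel model it is $c'-\delta v$ on both sides.
\item On $(p_1,p_2)$ in a crossed model it is $\delta v+c'$ on the interior side and $\delta v-c'$ on the exterior side.
\end{itemize}
These formulas do not depend on $x$ within each interval. So $\Phi$ extends along $e_p$ for every non-terminal $p$.

\emph{Horizontal arcs.} Let $y<\frac12$ be generic. Then $\Phi$ extends along $I_y$ and $E_y$ provided that its values at the two ends intertwine transport along the arc with transport along the image arc. We check this using \eqref{eq:transport}.

If $y>u_1$, then $\Phi(v)=\delta v$ at both ends. It commutes with $\pm\id$, and
$$
\delta\alpha(v)=\beta(\delta v),\qquad\delta\,r\alpha(v)=\beta r(\delta v).
$$

If $u_2<y<u_1$, then $I_y\mapsto E_y'$ and $E_y\mapsto I_y'$. In both models the conditions reduce to
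$$
\beta(c-\delta v)=c'+\delta v,\qquad\delta\alpha(v)-c'=c-\delta v,
$$
which hold.

If $y<u_2$, the condition on $I_y$ holds because transport along $I_y$ and $I'_y$ preserves the section. On $E_y$ it is the identity
$$
(1+\delta)(2-S)-\delta\alpha(v)=\beta\bigl((1+\delta)S-\delta v\bigr).
$$

\emph{One more arc.} The horizontal lines that miss the real parabola are the $\ell_y$ with $y=\frac12+i\tau$, $\tau>0$. Let $\gamma$ consist of their points with $\zeta=-1$. This arc lies in $\mathbf E$. It runs from the point $x=t/2$ of $C$ to the cusp, which it reaches through the quadrant $\xi_0,\xi_1<0$.

Its image is $\zeta'=-m(y)$, which starts at $x=\frac12$ and reaches the cusp through the same quadrant. By \eqref{eq:m}, $\arg m$ increases from $0$ to $2\pi d$ as $\tau$ goes from $0$ to $\infty$. On $\ell_y'(\R)$, the argument of $\zeta'$ increases with $\xi_1$, and $\zeta'=1$ corresponds to $\xi_1=\infty$. So $f(\gamma)$ crosses $\xi_1=\infty$ upwards $d$ times.

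Since $t/2<o<\frac12$, the map $\Phi$ is $v\mapsto r(\delta v)$ at the start of $\gamma$, in the coordinate of $\mathbf E$. Continued to the end of $\gamma$ it becomes
$$
(r\beta)^{-d}r(\delta v)=\begin{cases}1+\delta-\delta v&\text{if }d=1,\\2\delta-\delta v&\text{if }d=2.\end{cases}
$$
This has slope $-\delta$ and fixes the point $b_\infty$ of \eqref{eq:binf}. So it agrees with the map already defined on $K$.

\emph{Conclusion.} Let $G$ be the union of $K$, the non-terminal arcs $e_p$, the arc $\gamma$, and finitely many arcs $I_y,E_y$. Choose the levels $y$ so that they separate the levels of the blown up points and punctures from each other and from the ends of $(-\infty,\frac12)$. Then every component of $\Sigma\setminus G$ is a disk or a once-punctured disk. Hence $G$ is connected and $\pi_1(G)\to\pi_1(\Sigma)$ is onto. Dilations are the flat sections of a local system of sets, so $\Phi$ extends from $G$ to $\Sigma$.
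\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}
We first remove the assumption $u_1<\frac12$. If $u_1>\frac12$, then the model is crossed, $d=1$, and $q_2<p_1<q_1<p_2$. Take the slopes $-\delta,-\delta,-\delta,\delta,-\delta$ on the five resulting intervals. These again change sign exactly at $q_1$ and $p_2$. The formulas on the second and fourth intervals are unchanged, and so are the checks for $y<1-u_1$.

On $(p_1,q_1)$ both $b_I$ and $b_E=1$ are constant, and $\Phi(v)=1+\delta-\delta v$ on the exterior side. This map intertwines $\alpha$ and $\beta$, and the check on $I_y$ is trivial. Finally the total variation of $\arg m$ along $\gamma$ is now zero, and $1+\delta-\delta v$ is already the required map at the cusp. So Proposition \ref{prop:dilation} holds in this case too.

Some loop $\lambda$ in $\Sigma$ has a non-trivial translation as its holonomy: $\beta\alpha$ occurs if $d=1$, and $r\alpha$ occurs if $d=2$. By Proposition \ref{prop:dilation}, the holonomy of $f^k(\lambda)$ is a translation $\delta^k$ times as long. So every word representing its conjugacy class in $\pi_1(\Sigma)$ has length at least a constant times $\delta^k$.

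Now blow up $s$, if it is defined, and cut the real surface along the invariant curves that were removed. We obtain a homeomorphism of a compact surface with interior $\Sigma$. Its entropy is $\htop(f_\R)$, because the cutting map is finite-to-one and the action on the new exceptional circle has zero entropy. Entropy bounds the growth rate in the fundamental group \cite{Bo}, so $\htop(f_\R)\ge\log\delta$. \qed

\section{Fixed points off the cubic}\label{sec:fixed}

We return to the normalization \eqref{eq:x}. Choose affine coordinates $(x,x^*)$ in which $C$ is the graph $x^*=x^3-hx^2$, and put $z=x^3-hx^2-x^*$. Let $A(x)=\prod(x-x_i)$ and $B(x)=\prod(x-P_i)$.

\begin{lem}\label{lem:formula}
The map $f:(x,z)\mapsto(x',z')$ is given by
$$
x'=\delta x-\frac z{z-B(x)},\qquad\frac{z'}{A(x')}=\frac z{B(x)} .
$$
\end{lem}

\begin{proof}
Since $\sum P_i=h+t$, both $z-B$ and $\delta x(z-B)-z$ have degree two in $(x,x^*)$. They define conics through the $P_i$ and the cusp. Their ratio therefore gives the same pencil as $x\circ f$. It agrees with $x\circ f$ on $C$, which proves the first formula. The same argument for $f^{-1}$, using $\sum x_i=h-1$, gives $\delta x=x'+z'/(z'-A(x'))$. The second formula follows.
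\end{proof}

So each non-real root $x$ of $A-B$ gives a fixed point, at which $z/(z-B)=U:=(\delta-1)x$. In the coordinates $(x,z/A)$ one finds that the trace of $Df$ there is
\begin{equation}\label{eq:trace}
\tau=1+\delta-U(1-U)\,(A/B)'(x).
\end{equation}
Put $c_i=(\delta-1)x_i$ and $c(U)=\prod(U-c_i)=U^3-(2-\delta)U^2+e_2U-e_3$. Also put $D=\delta^2+\delta+1$ and $\theta=\delta/D<\frac13$. Then
$$
(\delta-1)^3(A-B)=c(U)-t^3c(\delta U-\delta+1)=(\delta-t)(U^2-sU+p),
$$
where $s=t(1-e_2)$ and $p=(\delta-1+e_2-De_3)/(\delta^2(\delta+1))$. We will work with the quantities
$$
a=s-2\theta,\qquad v=a-(1-3\theta),\qquad u=p-\theta^2=\frac{D\,c(1/D)}{\delta^2(\delta+1)},\qquad F=(\theta^{-1}-2)u+av .
$$
The discriminant of the quadratic is $\Delta=s^2-4p=a(a+4\theta)-4u$.

\begin{lem}\label{lem:type}
If $\Delta<0$, then $f$ has two non-real fixed points. They are saddles if $uF>0$, and repelling if $uF<0$.
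\end{lem}

\begin{proof}
Let $U,\bar U$ be the roots. Expressing $e_2,e_3$ through $s=U+\bar U$ and $p=U\bar U$ gives $c(U)=-(1-U)w$, where $w=U^2-U+\theta(1-\bar U)$. So \eqref{eq:trace} becomes $\tau=1+\delta-km$, with $k=(\delta-1)(\delta-t)$ and $m=U(\bar U-U)/w$. We have
$$
|m|^2=-\frac{p\Delta}{|w|^2},\qquad m+\bar m=\frac{\Delta(u+\theta v)}{|w|^2},\qquad|w|^2=u^2-(1-3\theta)uv-\theta av^2 .
$$
The multipliers $\lambda_1,\lambda_2$ have sum $\tau$ and product $\delta$. Therefore
\begin{align*}
-(1-|\lambda_1|^2)(1-|\lambda_2|^2)\,|1-\lambda_1\bar\lambda_2|^2
&=|\delta\tau-\bar\tau|^2-(\delta^2-1)^2\\
&=\delta k^2\bigl[(1+\theta^{-1})|m|^2-(m+\bar m)^2-(m+\bar m)\bigr]\\
&=-\delta k^2\Delta|w|^{-4}\,\Gamma,
\end{align*}
where $\Gamma=\bigl((1+\theta^{-1})p+u+\theta v\bigr)|w|^2+\Delta(u+\theta v)^2$. Substitute $p=u+\theta^2$ and $\Delta=a(v+1+\theta)-4u$, and expand in powers of $u$. This gives
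\begin{align*}
\Gamma&=(\theta^{-1}-2)u^3+\bigl[av+(\theta^{-1}-2)(\theta+\theta^2-v)\bigr]u^2+av(\theta+\theta^2-v)u\\
&=uF\,(u+\theta+\theta^2-v)=uF\,|1-U|^2 .
\end{align*}
Since $|\lambda_1\bar\lambda_2|=\delta>1$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:fixed}
\begin{enumerate}
\item[(a)] Suppose all $n_i\ge3$, and $n_i\ge4$ whenever $\sigma(i)=i$. Then $f$ has two non-real saddle fixed points.
\item[(b)] Suppose $n_1=2$, $\sigma(1)=2$ and $1<Z<\delta$. Then $f$ has two non-real fixed points. They are repelling if $Z_-<Z<Z_+$, and saddles if $Z\notin[Z_-,Z_+]$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $x_i$ be the largest of the three parameters. Then $\delta^3x_i\le1+x_{\sigma(i)}\le1+x_i$. Equality throughout would force $n_i=3$ and $\sigma(i)=i$. Hence every $c_j<1/D$, and so $u>0$.

The inequality $\sum_{j<l}(1/D-c_j)(1/D-c_l)>0$ says that $e_2>2(2-\delta)/D-3/D^2$. Thus
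$$
\delta a=1-e_2-2\delta^2/D<-\delta^2(\delta-1)^2/D^2<0 .
$$
Also $a+4\theta>s>0$, since $e_2<1$. It follows that $\Delta<0$, $v<0$ and $F>0$.

(b) Here $Dc_1=Z$, $Dc_2=1-\delta^2(\delta-Z)$ and $Dc_3=D-(1+\delta^2)Z$. Put $D'=\delta^2-\delta+1$ and $\Theta=(Z-1)(\delta-Z)\in(0,\frac14)$. Substitution gives
$$
a=-\frac{D'\Theta}{\delta D},\qquad u=-\frac{(1+\delta^2)\,\Theta\,(Z-Z_-)}{(\delta+1)D^2},\qquad F=-\frac{D'^2\,\Theta\,Z(Z-Z_+)}{\delta^2D^2}.
$$
So $uF$ has the sign of $(Z-Z_-)(Z-Z_+)$. Since $Z<\delta$ and $tD'<\frac32$, we also have
$$
-\frac{D^2\Delta}{\Theta}=4D'-t^2D'^2\Theta-\frac{4(1+\delta^2)(Z-Z_-)}{\delta+1}>\frac{4(1+\delta^2)}{1+\delta}-\frac9{16}>0. \qedhere
$$
\end{proof}

\section{Repelling fixed points and homology growth}\label{sec:rep}

\subsection{Proof of Theorem B}
If $\delta$ is an eigenvalue of $(f_\R)_*$, then the entropy is maximal by Yomdin's inequality. Conversely, assume that the entropy is maximal, and let $q$ be the non-real repelling fixed point. By Lemma \ref{lem:curves}, neither $q$ nor $\bar q$ lies on a periodic curve.

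Let $p$ be a saddle fixed point of $F=f^k$ that lies on no periodic curve. It is real by (F5). Let $\xi:\C\to W^s(p)$ be a parametrization that commutes with conjugation and satisfies $F(\xi(w))=\xi(\lambda w)$, where $\lambda$ is the stable multiplier. The following lemma is a variant of an argument that is standard for H\'enon maps \cite{BLS}.

\begin{lem}\label{lem:slice}
The measure $\xi^*T^+$ is zero, and $\xi^*T^-$ is supported on $\R$.
\end{lem}

\begin{proof}
If $\Omega$ is a disk centered at $0$, then the smaller disk $\lambda\Omega$ has $\delta^k$ times its $\xi^*T^+$-mass. So this mass is zero. Likewise $T^-$ vanishes on $W^u(p)$. Then $T^+$ does not vanish on $W^u(p)$, since otherwise $\psi_p$ would give a non-constant subharmonic function on $\C$ that is bounded above.

Take real coordinates $(z,w)$ on a small bidisk $\mathbf B$ about $p$, with $W^u_{loc}=\{w=0\}$ and $W^s_{loc}=\{z=0\}$. Choose a cutoff function $\chi(z)\ge0$ with $c:=\int_{w=0}\chi\,T^+>0$. Let $\mathbf B_j$ be the set of points of $\mathbf B$ whose first $j$ iterates under $F$ stay in $\mathbf B$. Let $\chi_j$ equal $\chi\circ F^j$ on $\mathbf B_j$ and $0$ elsewhere. As $j\to\infty$, the set $\mathbf B_j$ shrinks to $\{z=0\}$. Its slices $\{w=w_0\}$ are mapped by $F^j$ to graphs that converge uniformly to $\{w=0\}$.

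Let $g$ be a continuous potential for $T^-$ on $\mathbf B$, and let $\phi(w)$ be a test function vanishing near $\R$. Since $\mu$ is supported on $X(\R)$,
$$
0=\delta^{kj}\int\phi\chi_j\,d\mu=\delta^{kj}\int g\,dd^c(\phi\chi_j)\wedge T^+ .
$$
We expand $dd^c(\phi\chi_j)$. By invariance and continuity of potentials, the mass of $\delta^{kj}\chi_jT^+$ on the slice $\{w=w_0\}$ tends to $c$ uniformly in $w_0$. So the term containing $\chi_j\,dd^c\phi$ tends to $c\int g(0,w)\,dd^c\phi$.

By invariance again, the masses of $\delta^{kj}dd^c\chi_j\wedge T^+$ and $\delta^{kj}d\chi_j\wedge d^c\chi_j\wedge T^+$ are at most a constant times the mass of $i\,dz\wedge d\bar z\wedge T^+$ on $F^j(\mathbf B_j)$. This tends to $0$, because $T^+$ puts no mass on $\{w=0\}$. The mixed terms then tend to $0$ by the Cauchy--Schwarz inequality. Hence $\int_{z=0}\phi\,T^-=0$. Invariance extends the conclusion to all of $W^s(p)$.
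\end{proof}

\begin{lem}\label{lem:positive}
Both multipliers of $F$ at $p$ are positive.
\end{lem}

\begin{proof}
Let $\mathcal B\cong\C^2$ be the basin of $q$ for $f^{-1}$. If $g$ is a continuous potential for $T^-$ near $q$, then $T^-=\delta^{-j}dd^c(g\circ f^{-j})\to0$ on $\mathcal B$. So $T^-$ vanishes on $\mathcal B$. The current $T^+$ does not, since otherwise $\psi_q$ would be a non-constant plurisubharmonic function on $\C^2$ that is bounded above. By (F3), $W^s(p)$ meets $\mathcal B$. Thus one component $\Pi$ of $\C\setminus\R$ meets $\xi^{-1}(\mathcal B)$, and the other component meets $\xi^{-1}(\bar{\mathcal B})$, where $\bar{\mathcal B}$ is the basin of $\bar q$.

By Lemma \ref{lem:slice}, the functions $\psi_q\circ f^{-j}\circ\xi$ are subharmonic on $\Pi$. They are uniformly bounded above, and they tend to $-\infty$ on a non-empty open set. So they tend to $-\infty$ throughout $\Pi$. As $\psi_q$ is finite and continuous at $\bar q$, it follows that $\Pi$ does not meet $\xi^{-1}(\bar{\mathcal B})$.

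The last set is invariant under multiplication by $\lambda$. If $\lambda$ were negative, it would meet both half planes. So $\lambda>0$, and the other multiplier is $\delta^k/\lambda$.
\end{proof}

We now compare the Lefschetz formulas for $f^k$ and $f_\R^k$. At every fixed point of $f^k$ some multiplier differs from $1$. So any curve of fixed points is a smooth component of the fixed set, and is non-degenerate in the normal direction. By Lemma \ref{lem:curves} it contributes $2$ to the complex Lefschetz number and $0$ to the real one. There are boundedly many such curves. Hence the isolated fixed points of $f^k$ have total multiplicity $\delta^k+O(1)$.

Boundedly many of these points lie on periodic curves. By (F4) and Lemma \ref{lem:positive}, $(1+o(1))\delta^k$ of them are real saddles of index $-1$. The others have total multiplicity $o(\delta^k)$, and the real index is bounded in absolute value by the complex multiplicity \cite{EL}. Therefore
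$$
1-\operatorname{tr}\bigl((f_\R)_*^k\,|\,H_1(X(\R);\R)\bigr)=-\delta^k+o(\delta^k).
$$
The generating function of these traces thus has a pole at $1/\delta$, so $\delta$ is an eigenvalue. \qed

\subsection{The action on homology}

\begin{prop}\label{prop:homology}
Let $f$ be basic with $n_1=2$ and $n_3\ge4$. Suppose that $\sigma=(123)$ and $r:=n_2-n_3\ge0$, or that $\sigma=(12)$ and $r:=n_2-n_3-1\ge0$. Then $\delta$ is an eigenvalue of $(f_\R)_*$ if and only if $r=0$.
\end{prop}

\begin{proof}
We recall the action from \cite[Proposition 1.3 and Theorem 3.3]{DK}. The real exceptional circles $e_p$ form a basis of $H_1(X(\R);\R)$. Let $\epsilon(x)=(-1)^\nu$, where $\nu$ counts the points $P_i,Q_i$ that are greater than $x$. Then $e_p\mapsto\epsilon(p)e_{\delta p}$ for non-terminal $p$, and the real line $e_i^+=E_i^+(\R)$ maps to $-\epsilon(Q_i+0)e_{x_i}$. The class of $e_i^+$ is $\sum\pm e_p$, summed over $p\neq P_j,P_k$. The sign is given by the parity of the number of points $P_j,P_k,Q_i$ that are greater than $p$.

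So $\delta$ is an eigenvalue if and only if there is a non-zero linear functional $\vartheta$ with
\begin{equation}\label{eq:eigen}
\vartheta(e_p)=\epsilon(p)\,t\,\vartheta(e_{\delta p}),\qquad\vartheta(e_i^+)=-\epsilon(Q_i+0)\,t\,\vartheta(e_{x_i}).
\end{equation}

By Lemma \ref{lem:Z} and $r\ge0$, we have $x_3>x_2$ and
$$
P_1>P_3>P_2>tP_1,\qquad Q_1=t^2P_2>Q_3>Q_2 .
$$
Exactly $r$ blown up points are less than $Q_3$, and they all lie in chain 2. Let $A,B,M$ be the values of $\vartheta$ at $P_1,P_3,P_2$. Chain 1 carries the values $M,-tM$. Going down from $P_1$, the values are $A,-tA,t^2A,t^3A,\dots$ until $Q_3$ is passed, after which each step multiplies by $-t$. The first three of these points lie above $Q_1$, and the others lie below it. The same holds going down from $P_3$, with $B$ in place of $A$.

Let $V=t\vartheta(e_{x_3})$, and let $W$ be $t$ times the last value of chain 2 above $Q_3$. The values below $Q_3$ have sum $Y=-cW$, where $c=(1-(-t)^r)/(1+t)$, and $t\vartheta(e_{x_2})=W+(1+t)Y$. The values between $Q_3$ and $Q_1$, and the non-terminal values above $Q_3$, have respective sums
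$$
R'=\frac{t^3(A+B)-V-W}{1-t},\qquad R=R'+(t^2-t)(A+B)-tM .
$$
The conditions \eqref{eq:eigen} on $e_2^+,e_3^+,e_1^+$ read
$$
M+R+Y=W+(1+t)Y,\qquad-B+R-Y=-V,\qquad A+R-2R'-Y=-t^2M .
$$
Put $b=(1-t)(1+t^2)$, $j=1-t+t^2$ and $g=b+t^2$. These three equations are equivalent to $M=-(1-t)(A+B)+tW+t(1+t)Y$ together with
\begin{equation}\label{eq:two}
\begin{aligned}
(b-t)(A+B)+V+\bigl(1+(1-t)j\bigr)W+t^3(1-t)Y&=0,\\
tB-(1-t)A-V-(1-t)W+(1+t^2)Y&=0 .
\end{aligned}
\end{equation}
With $T=t^{n_3}$, the following table gives $V$ and $W$ and defines four more quantities.
$$
\begin{array}{c|cc|cccc}
\sigma&V&W&T'&G&G_0&\kappa\\ \hline
(123)&TA&TB&T&b+gT&b&tj\\
(12)&TB&tTA&tT&j-gT&j&b
\end{array}
$$
In both cases the determinant of \eqref{eq:two}, as a system in $A$ and $B$, is
$$
\mathcal D=b-t+T'(G_0+G)-cT'\bigl((1+t)G-2\kappa\bigr).
$$
On the other hand, solving \eqref{eq:x} and substituting in \eqref{eq:h} gives
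\begin{equation}\label{eq:chi}
b-t+T'(G_0+t^rG)=0 .
\end{equation}
Subtracting, we obtain
$$
\mathcal D=T'\bigl(2c\kappa-(t^r-(-t)^r)G\bigr).
$$
This vanishes if $r=0$, and it is positive if $r>0$ is even. If $r$ is odd then $c\ge t^{r-1}$, so it suffices to show that $\kappa>tG$.

For $\sigma=(123)$ we have $\kappa-tG=t(t^3-gT)$. This is positive because $g<1$ and $T\le t^4$.

For $\sigma=(12)$ we may assume $G>0$. Put $g_0=1-2t+2t^2\le g$. Then \eqref{eq:chi} and $r\ge1$ give
$$
\kappa-tG\ge t\bigl(1-jT-(1+tT)G\bigr)=t^2\bigl(1-t-T(g_0-gT)\bigr)\ge t^2(1-t-g_0/4).
$$
The right side is positive if $t\le\frac45$. Since $n_2\ge6$ and $n_3\ge4$, equation \eqref{eq:h} gives
$$
2-\delta=\frac{2+\delta^2+\delta^{n_2}}{1+\delta+\dots+\delta^{n_2+1}}+\frac1{1+\delta+\dots+\delta^{n_3-1}}\le\frac12+\frac14 .
$$
So indeed $t\le\frac45$.
\end{proof}

\subsection{Proof of Theorem A}
By Theorem \ref{thm:max} we may assume that none of (1)--(3) holds. If all $n_i\ge3$, then Proposition \ref{prop:fixed}(a) provides a non-real saddle. It lies on no periodic curve by Lemma \ref{lem:curves}, so the entropy is not maximal by (F5).

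Otherwise we can renumber so that $n_1=2$ and $\sigma(1)=2$. Suppose first that $\sigma$ is cyclic. If two of the lengths were $2$, we could take $n_1=n_2=2$. Then \eqref{eq:x} and \eqref{eq:h} would give $x_1=\delta x_2$, so two chains would meet. Hence $n_2,n_3\ge3$. If one of them equals $3$, then Lemma \ref{lem:Z}(a) and Proposition \ref{prop:fixed}(b) provide a non-real saddle, and again the entropy is not maximal.

There remain the data $(2,n,m,(123))$ with $n,m\ge4$, and $(2,n,m,(12))$ with $n\ge5$ and $m\ge4$. These include all data in (4) that do not already satisfy (1)--(3) or have coinciding chains. By Lemma \ref{lem:Z} and Proposition \ref{prop:fixed}(b), $f$ has a non-real repelling fixed point. By Proposition \ref{prop:switch} we may assume that $n\ge m$ in the first family and $n\ge m+1$ in the second. This change of model does not affect condition (4). Theorem B and Proposition \ref{prop:homology} now show that the entropy is maximal exactly when $n=m$ in the first family and $n=m+1$ in the second. This is condition (4). \qed

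\section{Concluding remarks and questions}\label{sec:end}

Theorem A is complete for basic automorphisms, but it does not cover maps of higher degree or blowups of infinitely near points. Theorem B applies in any degree when there is a non-real repelling fixed point. Without such a point, homology need not detect maximal entropy, and Section \ref{sec:max} suggests a substitute.

\begin{prob}
Let $f$ be a real automorphism that fixes $C$ with determinant $\delta>1$, and suppose that $f_\R$ has maximal entropy. Is $\delta$ always the modulus of an eigenvalue on the homology of a double cover of $X(\R)$, after removing finitely many periodic curves and periodic points?
\end{prob}

Our arguments for non-maximality are indirect, and they give no estimate for the loss of entropy.

\begin{prob}
Compute $\htop(f_\R)$ for the basic automorphisms excluded by Theorem A. Does it equal the growth rate in the fundamental group of $X(\R)\setminus C$?
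\end{prob}

\end{document}
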